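\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Pauli paramagnetism of an interacting Fermi gas from atom counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic susceptibility of a two-component Fermi gas can be obtained exactly from atom counts taken after a radio-frequency pulse. This holds for any spin-independent interaction and trap, any atom number and any nonzero temperature. For a balanced cloud we give closed formulas for the zero-field susceptibility and its spatial profile. For an imbalanced cloud we find a bounded function of the count whose mean is $1-e^{-\Delta\mu/k_BT}$, where $\Delta\mu$ is the effective magnetic field. No local density approximation, equation of state or fit is used. The number of shots needed for the magnetization curve is independent of the atom number, and we prove that it scales optimally with the accuracy and, using weaker pulses, with the field.
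\end{abstract}

\maketitle

\section{Introduction}

The two spin populations of an ultracold Fermi gas are separately conserved. The experimenter therefore chooses the magnetization, and the field that goes with it, the chemical potential difference $\Delta\mu$, has to be inferred. Lee \emph{et al.}\ \cite{Lee} measured Pauli paramagnetism in this way. They obtained $\Delta\mu$ by fitting ideal-gas profiles and used the local density approximation (LDA) to convert one trapped cloud into a magnetization curve. Here we show how to determine the field and the susceptibility exactly, in a finite cloud with arbitrary spin-independent interactions.

Several methods already apply to interacting gases. Density profiles give the equation of state within the LDA \cite{Shin,HoZhou,Nascimbene}, and spin transport gives the susceptibility through the Einstein relation \cite{Sommer}. Spin fluctuations give it for a probe volume that is large compared with the correlation length and small compared with the cloud \cite{Sanner,Meineke}. Radio-frequency (rf) dressing imposes a known field, provided that the spins relax during the drive \cite{Long}. A recent experiment on the imbalanced unitary gas takes the spin chemical potential from a calculated equation of state \cite{Zhang}. To our knowledge, none of these provides an exact readout of the field at fixed, finite populations, or an error bound valid for all interactions. We derive both, together with lower bounds on the number of shots.

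Our starting point is the standard fluctuation--dissipation relation between transverse spin noise and field, which is exact only if the magnetization is free to fluctuate. To treat fixed populations we use the distribution of the total spin, which also underlies spectrum estimation \cite{Keyl,Beverland}. We borrow pattern functions from optical homodyne tomography \cite{Pattern}, and inversion by rotation matrices from spin tomography \cite{SpinTomo}. What is new is the resulting set of exact thermodynamic formulas and their error bounds. The paper is theoretical and reports no data or simulations.

\section{Concept}

Consider $N$ atoms whose Hamiltonian $H$ commutes with the total spin $\mathbf S$. This covers two hyperfine states in a common trap or lattice with $s$-wave interactions of any strength. The hyperfine splitting is a constant at fixed populations and is omitted. We assume that the cloud is in the canonical state
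\begin{equation}
\rho_M=\Pi_Me^{-\beta H}/Z_M ,
\end{equation}
where $\beta=1/k_BT$, $Z_M<\infty$, and $\Pi_M$ projects onto $S_z=M=(N_\uparrow-N_\downarrow)/2\ge0$. With $F_M=-k_BT\ln Z_M$, the effective field in units of $k_BT$ is
\begin{equation}
h_M=\beta\Delta\mu=\beta(F_{M+1}-F_M).
\end{equation}
If the spins could relax in a field $h=\beta\Delta\mu$, as electrons in a metal do, the partition function would be $Z(h)=\sum_MZ_Me^{hM}$, summed over both signs of $M$. The susceptibility is
\begin{equation}
\chi=\frac{\partial\langle N_\uparrow-N_\downarrow\rangle}{\partial\Delta\mu}=2\beta\,\partial_h^2\ln Z(h).
\end{equation}
Its profile $\chi(\mathbf r)$ is defined in the same way from $\Delta n(\mathbf r)=n_\uparrow(\mathbf r)-n_\downarrow(\mathbf r)$.

The eigenstates of $H$ form multiplets $\alpha$ with energy $E_\alpha$ and spin $S_\alpha$. Let $z_S$ be the sum of $e^{-\beta E_\alpha}$ over the multiplets of spin $S$. Each multiplet with $S\ge M$ contains one state with $S_z=M$, so $Z_M=\sum_{S\ge M}z_S$. In $\rho_M$ the total spin thus has the distribution $p_S=z_S/Z_M$, and
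\begin{equation}\label{eq:tail}
\mathrm{Prob}(S\ge M')=Z_{M'}/Z_M\qquad(M'\ge M).
\end{equation}
In particular $p_M=1-e^{-h_M}$. Measuring the field is the same as measuring how often the total spin takes its smallest allowed value.

Now apply a resonant $\pi/2$ pulse about the $y$ axis and record $k=(N_\uparrow-N_\downarrow)/2$. This measures $S_x$ in the state $\rho_M$. The pulse need not be short, because it commutes with $H$. Within one multiplet,
\begin{equation}\label{eq:char}
\langle S,M|\cos(\varphi S_x)|S,M\rangle=d^S_{MM}(\varphi),
\end{equation}
where $d^S_{MM}$ is a Wigner rotation matrix element. We use three standard facts \cite{Edmonds}. With $u=\cos^2(\varphi/2)$ and $0\le\varphi\le\pi$, they are $d^M_{MM}=u^M$, $d^S_{00}=P_S(\cos\varphi)$ (the Legendre polynomial), and
\begin{equation}
\int_0^1 d^S_{MM}\,d^{S'}_{MM}\,du=\frac{\delta_{SS'}}{2S+1}.
\end{equation}
Below, $\langle\cdot\rangle_M$ is the average over shots taken with initial imbalance $M$.

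\emph{The effective field.} Equation (\ref{eq:char}) gives $\langle\cos k\varphi\rangle_M=\sum_Sp_Sd^S_{MM}(\varphi)$. Multiplying by $(2M+1)u^M$ and integrating over $u$ leaves only $p_M$. This is our first result:
\begin{align}
1-e^{-h_M}&=\langle K_M(k)\rangle_M,\label{eq:field}\\
K_M(k)&=(2M+1)\int_0^1u^M\cos(k\varphi)\,du.\label{eq:K}
\end{align}
The function $K_M$ contains no information about the interactions, the trap, the temperature or $N$. It is also uniformly bounded,
\begin{equation}\label{eq:Kbound}
|K_M(k)|\le\frac{2M+1}{M+1}<2 .
\end{equation}

\emph{All fields from a balanced cloud.} Let $N$ be even and $M=0$. Write $C_k$ for the Chebyshev polynomial with $C_k(\cos\varphi)=\cos k\varphi$. With $c=\cosh h$, define for a function $f$
\begin{equation}
\Lambda[f]=f(-1)+2(c+1)\int_0^1f'\big(c-(c+1)s^2\big)\,ds,
\end{equation}
and put $G_h(k)=\Lambda[C_k]$. We claim that
\begin{equation}\label{eq:character}
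\langle S,0|G_h(S_x)|S,0\rangle=D_S(h)\equiv\sum_{M=-S}^Se^{hM}.
\end{equation}
By Eq.~(\ref{eq:char}) the left side is $\Lambda[P_S]$. Apply $\Lambda$ to the generating function $\sum_St^SP_S(y)=(1-2ty+t^2)^{-1/2}$ for small $t$. With $A=1-2tc+t^2$ and $B=2t(c+1)$ we have $A+B=(1+t)^2$, and
\begin{align}
\sum_St^S\Lambda[P_S]&=\frac1{1+t}+B\int_0^1\frac{ds}{(A+Bs^2)^{3/2}}\nonumber\\
&=\frac1{1+t}+\frac{B}{A(1+t)}=\frac{1+t}{A}.
\end{align}
Summing geometric series shows that this equals $\sum_St^SD_S(h)$, which proves the claim. Since $Z(h)=\sum_Sz_SD_S(h)$, we obtain
\begin{equation}\label{eq:allfields}
Z(h)/Z_0=\langle G_h(k)\rangle_0 .
\end{equation}
The counts from balanced clouds therefore determine the magnetization and susceptibility at every field.

Images taken after the pulse determine the local magnetization as well. By the Wigner--Eckart theorem, the spin density $\mathbf s(\mathbf r)$ projected onto multiplet $\alpha$ equals $a_\alpha(\mathbf r)\mathbf S$ for some number $a_\alpha(\mathbf r)$. The operators $e^{-\beta H}$, $\Pi_M$ and $f(S_x)$ preserve each multiplet, so only this projection enters the traces. The equilibrium profile in a field $h$ is then
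\begin{equation}
\Delta n(\mathbf r;h)=\frac2{Z(h)}\sum_\alpha e^{-\beta E_\alpha}a_\alpha(\mathbf r)\,\partial_hD_{S_\alpha}(h).
\end{equation}
The image after the pulse measures $2s_x(\mathbf r)$, so that
\begin{multline}
\langle\Delta n(\mathbf r)f(k)\rangle_0=\frac2{Z_0}\sum_\alpha e^{-\beta E_\alpha}a_\alpha(\mathbf r)\\
\times\langle S_\alpha,0|S_xf(S_x)|S_\alpha,0\rangle .
\end{multline}
Choose $f(k)=\partial_hG_h(k)/k$ and $f(0)=0$, which is allowed because $G_h(0)=1$. Equations (\ref{eq:character}) and (\ref{eq:allfields}) give
\begin{equation}\label{eq:local}
\Delta n(\mathbf r;h)=\frac{\langle\Delta n(\mathbf r)\,\partial_hG_h(k)/k\rangle_0}{\langle G_h(k)\rangle_0}.
\end{equation}
This relation is linear in the image, so it also holds for column densities and finite pixels.

\emph{The zero-field susceptibility.} Expand $G_h(k)=g(k)+\frac12h^2w(k)+O(h^4)$. Equations (\ref{eq:allfields}) and (\ref{eq:local}) give, at $h=0$,
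\begin{equation}\label{eq:chi}
\chi=2\beta\frac{\langle w(k)\rangle_0}{\langle g(k)\rangle_0},\quad
\chi(\mathbf r)=\beta\frac{\langle\Delta n(\mathbf r)\,w(k)/k\rangle_0}{\langle g(k)\rangle_0}.
\end{equation}
The two weights have the closed forms
\begin{align}
g(k)&=(-1)^k+4|k|\sum_{j=0}^{|k|-1}\frac{(-1)^j}{2j+1},\label{eq:g}\\
w(k)&=\tfrac18\big[(4k^2+1)g(k)-(-1)^k\big].\label{eq:w}
\end{align}

To derive them, take $k\ge0$ and $y=1-2s^2$. Let $J_1=\int_0^1C_k'(y)\,ds$ and $J_2=\int_0^1C_k''(y)\,ds$. Then $g=(-1)^k+4J_1$. The substitution $s=\sin(\varphi/2)$ gives
\begin{equation}
4J_1=k\int_0^\pi\frac{\sin k\varphi}{\sin(\varphi/2)}\,d\varphi .
\end{equation}
The integrand equals $2\sum_{j=0}^{k-1}\cos[(j+\frac12)\varphi]$, and Eq.~(\ref{eq:g}) follows. Next,
\begin{equation}
w=\partial_cG_h\big|_{c=1}=2J_1+4\int_0^1(1-s^2)C_k''(y)\,ds .
\end{equation}
Integrating the $s^2$ term by parts, with $C_k'(-1)=-(-1)^kk^2$, gives $w=J_1+4J_2-(-1)^kk^2$. Alternatively, the Chebyshev equation $4s^2(1-s^2)C_k''=yC_k'-k^2C_k$ and an integration by parts give
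\begin{align}
w&=\int_0^1\frac{C_k'-k^2C_k}{s^2}\,ds\nonumber\\
&=2(-1)^kk^2-4J_2+4k^2J_1 .
\end{align}
There is no boundary term at $s=0$ because $C_k'(1)=k^2C_k(1)$. Averaging the two expressions eliminates $J_2$ and yields Eq.~(\ref{eq:w}).

As a check, take two atoms. A singlet gives $k=0$, with $(g,w)=(1,0)$. A triplet gives $k=\pm1$, with $(g,w)=(3,2)$. Equation (\ref{eq:chi}) becomes $\chi=4\beta z_1/(z_0+3z_1)$, the known singlet--triplet susceptibility.

For large clouds the result simplifies. For $k\ge1$, the remainder of the Leibniz series in Eq.~(\ref{eq:g}) has magnitude $\int_0^1t^{2k}(1+t^2)^{-1}dt$, which lies between $1/(4k+2)$ and $1/(4k)$. Hence $\big|g(k)-\pi|k|\big|\le1/(2|k|+1)$, and $w(k)=\frac\pi2|k|^3+O(|k|)$. It follows that
\begin{equation}\label{eq:simple}
\chi=\beta\,\frac{\langle|k|^3\rangle_0}{\langle|k|\rangle_0}\Big[1+O\big(1/\langle|k|\rangle_0\big)\Big],
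\end{equation}
with a universal constant in the error term. This form does not require the parity of $k$ to be resolved.

\section{Protocol and Results}

One shot consists of preparing the cloud, applying the pulse and counting both spin states. The count is unaffected by any spin-independent evolution. The interactions can therefore be ramped to zero at any speed, and the cloud released, before it is made. Only the local formulas need images taken in the trap. We now determine the number of shots $\nu$ required for an accuracy $\epsilon\le1$.

\emph{One field.} By Eq.~(\ref{eq:Kbound}) and Hoeffding's inequality \cite{Hoeffding}, the sample mean of $K_M$ errs by more than $\eta$ with probability at most $2e^{-\nu\eta^2/8}$. An error $\eta=\epsilon e^{-h_M}/2$ changes the inferred field by at most $\epsilon$. Thus
\begin{equation}\label{eq:shots}
\nu\ge32\,e^{2h_M}\epsilon^{-2}\ln(2/\gamma)
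\end{equation}
shots determine $h_M$ within $\epsilon$ with probability at least $1-\gamma$, for every $H$ and $N$.

\emph{Zero field.} Equation (\ref{eq:chi}) is exact without further assumptions. To bound its statistical error, suppose that $F_M$ is convex in $M$ and that the balanced cloud has mean spin $\bar S\ge1$. Put $j=\lceil2\bar S\rceil\le3\bar S$. Markov's inequality gives $\mathrm{Prob}(S\ge j)\le\frac12$. Convexity and Eq.~(\ref{eq:tail}) then give $\mathrm{Prob}(S\ge lj)\le2^{-l}$ for every integer $l\ge0$. The moments $\langle S^2\rangle_0$ and $\langle S^6\rangle_0$ are therefore at most universal multiples of $\bar S^2$ and $\bar S^6$.

Since $|k|\le S$, the same bounds apply to $\langle g^2\rangle_0$ and $\langle w^2\rangle_0$. On the other hand, Eq.~(\ref{eq:character}) gives $\langle g\rangle_0=2\bar S+1$ and $\langle w\rangle_0=\frac13\langle S(S+1)(2S+1)\rangle_0\ge\frac23\bar S^3$. Both relative variances are thus bounded by a universal constant, and $O(\epsilon^{-2})$ shots give $\chi$ with relative error $\epsilon$.

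For an estimate of the constant, take a large cloud with $Z_M\propto e^{-M^2/2\sigma^2}$. Then $S^2-M^2$ is approximately exponentially distributed, and $k$ is approximately Gaussian with variance $\sigma^2$, even with a small residual imbalance. The relative error of Eq.~(\ref{eq:simple}) is then $\sqrt{7\pi/8\nu}$, so 5\% takes about 1100 shots. For a uniform ideal gas with $N=10^4$ and $T/T_F=0.2$, the noise in $N_\uparrow-N_\downarrow$ that must be resolved is $2\sigma\approx55$ atoms.

\emph{The whole magnetization curve.} At large polarization Eq.~(\ref{eq:allfields}) relies on rare counts, and it is better to vary $M$ at fixed temperature. Suppose that $h_M\le h_*$ for the $W$ values $M_1\le M<M_1+W$, where $h_*\ge\ln2$. We construct estimates $\hat F_M$ of $F_M-F_{M_1}$ which, for any integer $L\ge1$, use on average at most $17Le^{2h_*}$ shots and satisfy
\begin{equation}\label{eq:curve}
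\Big\langle\max_M\big|\hat F_M-F_M+F_{M_1}\big|\Big\rangle\le\frac{4W(h_*+\ln4)}{\beta\sqrt L}.
\end{equation}
The maximum is over $M_1\le M\le M_1+W$. No smoothness or convexity of $F_M$ is assumed, so the range may include phase transitions.

We first need an unbiased estimate of $h_M=\sum_{j\ge1}p_M^j/j$, which we obtain by random truncation \cite{Rhee}. Put $r=e^{-h_*}$ and $q=\sqrt{1-r}$. Let $Y_1,Y_2,\dots$ be independent averages of $K_M$ over $\lceil8/r\rceil$ shots each. Their mean is $p_M\le1-r$, and their mean square is at most $(1-r)^2+r/2\le q^2$. Draw an independent integer $J$ with $\mathrm{Prob}(J\ge j)=q^{j-1}$, and set
\begin{equation}
X=\sum_{j=1}^J\frac{Y_1\cdots Y_j}{j\,q^{j-1}} .
\end{equation}
The $j$th term, taken as zero when $J<j$, has mean $p_M^j/j$ and root mean square at most $q^{j/2}/j$. The series therefore converges in mean square, with $\langle X\rangle=h_M$ and
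\begin{equation}\label{eq:rms}
\langle X^2\rangle^{1/2}\le-\ln(1-\sqrt q)\le h_*+\ln4 .
\end{equation}
The mean number of shots is $\lceil8/r\rceil/(1-q)\le17/r^2$.

Now draw $L$ imbalances $m_i$ independently and uniformly from the $W$ values, and obtain one $X_i$ at each. Then
\begin{equation}
\beta\hat F_M=\frac WL\sum_{i:\,m_i<M}X_i
\end{equation}
is an unbiased estimate of $\beta(F_M-F_{M_1})$. By the symmetrization inequality \cite{vdV}, the mean maximal deviation of the sum is at most twice the mean of $\max_M|\sum_{m_i<M}\pm X_i|$, with independent random signs. For fixed data ordered by $m_i$, these signed sums are partial sums of a martingale. Doob's inequality bounds the mean of their maximum by $2(\sum_iX_i^2)^{1/2}$. Averaging over the data and using Eq.~(\ref{eq:rms}) proves Eq.~(\ref{eq:curve}).

The susceptibility follows by taking differences. At fixed populations, $\chi_M^{-1}=\frac12(F_{M+1}-2F_M+F_{M-1})$. Its average with triangular weight of half-width $j$ is exactly $(F_{M+j}-2F_M+F_{M-j})/2j^2$. Take $j=\lambda N$ and use $W\le N/2$. Equation (\ref{eq:curve}) then determines the averaged $\beta N/\chi$ at all polarizations in the range simultaneously, with mean error at most $4(h_*+\ln4)/(\lambda^2\sqrt L)$. This bound is again independent of $N$.

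\emph{High fields.} If single atoms can be counted, the factor $e^{2h_M}$ in Eq.~(\ref{eq:shots}) can be reduced to $e^{h_M}$. Use a weak pulse of area $\theta$. Let $a$ be the probability that it takes $M$ to $M+1$, and $b$ the probability that it takes a cloud prepared at $M+1$ to $M$. Then
\begin{equation}
Z_Ma=\sum_{S>M}z_S\,|d^S_{M+1,M}(\theta)|^2=Z_{M+1}b,
\end{equation}
so $h_M=\ln(b/a)$ exactly. This is a detailed balance relation of the kind used in Bennett's acceptance ratio method \cite{Bennett}.

Choose $\sin^2(\theta/2)=1/(2M+2)$. With probability $1-e^{-h_{M+1}}$ the second cloud has $S=M+1$ and rotates like $2M+2$ aligned spins. Exactly one of these flips with probability $[1-1/(2M+2)]^{2M+1}\ge1/e$. For $h_{M+1}\ge1$ it follows that $b\ge0.23$ and $a\ge0.23\,e^{-h_M}$. By Chebyshev's inequality,
\begin{equation}\label{eq:high}
\nu\ge560\,e^{h_M}/\epsilon^2
\end{equation}
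shots at each imbalance give both $a$ and $b$ with relative error at most $\epsilon/4$, and hence $h_M$ within $\epsilon$, with probability at least $3/4$.

\emph{Optimality.} Allow any quantum measurement on the prepared clouds, including joint measurements and adaptive choices of $M$. Require error at most $\epsilon$ with probability at least $3/4$ for every spin-rotation-invariant $H$. We show that determining one field takes on average
\begin{equation}\label{eq:lower1}
\nu\ge\frac{e^{h_M}-1}{4\epsilon^2}
\end{equation}
clouds. Determining the mean field over a range $I$ of imbalances in which $h_M\ge h_0>0$ takes
\begin{equation}\label{eq:lower2}
\nu\ge\frac{\sinh^2(h_0/2)}{\epsilon^2}.
\end{equation}
Thus the $L^{-1/2}$ rate in Eq.~(\ref{eq:curve}) is optimal, and Eq.~(\ref{eq:high}) is optimal up to a constant factor for $h_M\ge1$.

For the proof we use the standard two-point method \cite{Tsybakov}. Raise $h_M$ by $\delta>2\epsilon$ for all $M\in I$, and leave the other fields unchanged. This defines new partition functions $Z'_M$ and weights $z'_S=Z'_S-Z'_{S+1}$. They are realized by $H'=H-k_BT\ln(z'_S/z_S)$, where the last term is a function of the total spin operator. At given $S$ and $M$ the thermal states of $H$ and $H'$ coincide. Any measurement on them can therefore be simulated from classical draws of $S$.

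By Eq.~(\ref{eq:tail}), a draw consists of starting at $M$ and advancing from $M'$ to $M'+1$ with probability $\xi=e^{-h_{M'}}$ until the first failure. Only the steps in $I$ distinguish $H$ from $H'$. The relative entropy of one such step is
\begin{equation}
\xi\delta+(1-\xi)\ln\frac{1-\xi}{1-\xi e^{-\delta}}\le\frac{\delta^2}{2(e^{h_{M'}}-1)},
\end{equation}
because the left side and its slope vanish at $\delta=0$ and its second derivative is at most $\xi/(1-\xi)$. The mean number of steps in $I$ per draw is at most one if $I$ is a single point, and at most $1/(1-e^{-h_0})$ in general. Relative entropies of successive steps add by the chain rule, also for adaptive choices. A successful procedure distinguishes $H$ from $H'$ with probability $3/4$, so by Pinsker's inequality the total must be at least $1/2$. Letting $\delta\to2\epsilon$ gives Eqs.~(\ref{eq:lower1}) and (\ref{eq:lower2}).

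These lower bounds concern measurements on the thermal state that assume only spin symmetry. A method that assumes a model or the LDA, or that uses the dynamics under $H$, is not subject to them.

\emph{Imperfections.} Equation (\ref{eq:field}) does not require single-atom resolution. Since $\varphi^2\le4\ln(1/u)$, Eq.~(\ref{eq:K}) gives $|\partial_k^2K_M|<8/(M+1)$. Counting noise in $k$ with zero conditional mean and variance at most $\sigma_d^2$ therefore biases $\langle K_M\rangle$ by at most $4\sigma_d^2/(M+1)$. Similarly $|\partial_MK_M|<4/(M+1)$, so only the relative error of the assumed imbalance matters. An error $\delta\theta$ in the pulse area gives a bias of at most $4|\delta\theta|\langle k^2\rangle^{1/2}$. This follows from $|\langle[S_y,K_M]\rangle|\le4\langle S_y^2\rangle^{1/2}$, since $\langle S_y^2\rangle$ is unchanged by the pulse and equals the ideal $\langle k^2\rangle$.

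Two requirements remain. First, the total spin must have thermalized. This needs a weak spin-dependent perturbation during preparation, such as the field gradient used in Ref.~\cite{Long}. We assume that it is negligible in the final state and have not bounded its residual effect. Second, the method measures $\Delta\mu/k_BT$ and $k_BT\chi$. Conversion to energy units needs a thermometer, for example one based on density fluctuations \cite{Thermo}.

\emph{Comparison with the profile method.} Reference \cite{Lee} identifies the normalized susceptibility $\overline\chi$ with the slope of $\Delta n/n$ against $\Delta\mu/E_F$ across the cloud. At nonzero temperature the two differ, even for an ideal gas within the LDA. For weak fields $\Delta n/n=\overline\chi(t)\,\Delta\mu/E_F$, where $t=T/T_F$. Both $t$ and $\Delta\mu/E_F$ vary across the cloud as $n^{-2/3}$, so the slope is $\overline\chi+t\,d\overline\chi/dt$. The Sommerfeld expansion $\overline\chi=\overline\chi_0(1-\pi^2t^2/12+\cdots)$ then gives the slope
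\begin{equation}
\overline\chi_0\big(1-\pi^2t^2/4+\cdots\big).
\end{equation}
At $t=0.29$ the leading thermal correction is 21\% rather than 7\%. The difference is comparable to the discrepancy reported in Ref.~\cite{Lee}. We do not claim that it explains the measured value, since higher orders and the details of the fit also matter. Equation (\ref{eq:chi}) is free of this bias.

\section{Conclusions}

Spin-rotation symmetry makes the paramagnetism of a Fermi gas with fixed populations exactly measurable. Counts after one rf pulse give the effective field through Eq.~(\ref{eq:field}), and the zero-field susceptibility and its profile through Eq.~(\ref{eq:chi}). This extends the measurement of Ref.~\cite{Lee} from an ideal gas in the LDA to arbitrary spin-independent interactions and traps. The price is many shots in place of one image, and Eqs.~(\ref{eq:lower1}) and (\ref{eq:lower2}) show that this price cannot be avoided without further assumptions. The formulas apply equally to the unitary gas in a box, to Hubbard systems, and to clouds of a few atoms for which no local density approximation exists.

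\end{document}
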